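\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Go}{\mathring G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\ul}{\underline}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Test cones and complete conformal metrics]{Test cones and prescribed
curvature problems for complete conformal metrics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Yuan's description of the maximal test cone and of his
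existence theorems for fully nonlinear Yamabe and Loewner--Nirenberg problems.
An exponential substitution turns the equation into a linear one, so that
interior estimates follow from standard elliptic theory. One monotone iteration
on closed manifolds then yields all the existence results. The argument uses no
Bernstein computation, no boundary estimate for derivatives and no degree
theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an open convex cone $\Gamma\subsetneq\R^n$ that is invariant under
permutations of the coordinates and contains
$\Gamma_n=\{\lambda:\lambda_i>0\text{ for all }i\}$. Let $f\in C^\infty(\Gamma)$
be symmetric, and write $f_i=\partial f/\partial\lambda_i$. We always assume
\begin{equation}\label{basic}
f\text{ is concave},\qquad
\lim_{t\to+\infty}f(t\lambda)>-\infty\quad\text{for }\lambda\in\Gamma_n .
\end{equation}
Homogeneity is not required. With $\sup_{\partial\Gamma}f$ denoting the supremum
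of the upper limits of $f$ at points of $\partial\Gamma$, put
\[
\cI=\Big(\sup_{\partial\Gamma}f,\ \sup_\Gamma f\Big),\qquad
\one=(1,\dots,1),\qquad e_n=(0,\dots,0,1).
\]

On a connected Riemannian manifold $(M,g)$ of dimension $n\ge3$, consider the
Schouten tensor $A_g=\frac1{n-2}\big(Ric_g-\frac{R_g}{2(n-1)}g\big)$ and the
metrics $g_u=e^{2u}g$. Given a smooth function $\psi$ with values in $\cI$, a
\emph{solution} is a $C^2$ function $u$ such that
\begin{equation}\label{eq}
\lambda(-g_u^{-1}A_{g_u})\in\Gamma,\qquad
f\big(\lambda(-g_u^{-1}A_{g_u})\big)=\psi ,
\end{equation}
where $\lambda(\cdot)$ is the vector of eigenvalues. It is \emph{complete} if
$g_u$ is complete.

For scalar curvature, complete solutions were found by Loewner--Nirenberg
\cite{LN} and Aviles--McOwen \cite{AM}. The fully nonlinear theory includes the
work of Gursky--Viaclovsky \cite{GV} on closed manifolds, and of Guan
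\cite{Guan}, Gursky--Streets--Warren \cite{GSW} and Gonz\'alez--Li--Nguyen
\cite{GLN} in the presence of a boundary. For homogeneous $f$, Duncan--Nguyen
\cite{DN1,DN2} and Duncan--Wang \cite{DW} also treat equations that are not
uniformly elliptic. The uniformly elliptic case under \eqref{basic} is due to
Yuan \cite{Y}, following \cite{Y0}. Our purpose is to reprove the structure
theorem and the existence theorems of \cite{Y} by a shorter argument. No result
of the papers just listed is assumed.

\subsection{The structure of the operator}

For $\mathcal S\subseteq\Gamma$, the \emph{maximal test cone} is
\[
\mathcal C_{\mathcal S}=\{\mu\in\R^n:\ Df(\lambda)\cdot\mu\ge0
\text{ for all }\lambda\in\mathcal S\}.
\]
Let $G$ be the closure of the convex cone
$\Gamma^f_{\mathcal G}=\{\lambda\in\Gamma:\lim_{t\to+\infty}f(t\lambda)>-\infty\}$,
and let $\Go$ be its interior. Define $\varrho$ by
$\one-\varrho e_n\in\partial G$.

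\begin{theorem}[{\cite[Theorem 1.2]{Y}}]\label{thm-cone}
Let $n\ge2$. If $\mathcal S$ contains a level set $\{f=\sigma\}$ with
$\sigma\in\cI$, then $\mathcal C_{\mathcal S}=G$.
\end{theorem}

This determines the partial uniform ellipticity of $f$. The case $m=n$ below is
\cite[Theorem 1.4]{Y}.

\begin{corollary}\label{cor-pue}
Let $\mathcal S$ be as above and symmetric, and let $1\le m\le n$. The following
are equivalent.
\begin{enumerate}
\item For some $\theta>0$, at every point of $\mathcal S$ the $m$ largest of the
numbers $f_i$ are at least $\theta\sum_jf_j$.
\item The vector with $m-1$ entries $0$ and $n-m+1$ entries $1$ lies in $\Go$.
\end{enumerate}
\end{corollary}

\subsection{Prescribed curvature problems}

For the results on \eqref{eq} we assume, as in \cite{Y}, that
\begin{gather}
e_n\in\Go,\label{type2}\\
\sum_if_i(\lambda)\lambda_i\ge-K_0\sum_if_i(\lambda)\ \text{ on }\{f=\sigma\},
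\quad\text{for some }\sigma\in\cI,\ K_0\in\R.\label{K0}
\end{gather}
Some statements use the further condition
\begin{equation}\label{add}
\lim_{t\to+\infty}f(t\lambda)>f(\mu)\quad\text{for all }\lambda,\mu\in\Gamma .
\end{equation}
It gives $\Go=\Gamma$, and hence \eqref{K0} with $K_0=0$ by
Theorem~\ref{thm-cone}. For $s\in\cI$, let $c_s>0$ be the number with
$f(c_s\one)=s$.

\subsubsection{Closed manifolds}

\begin{theorem}[{\cite[Theorem 1.10]{Y}}]\label{thm-closed}
Let $M$ be closed. Suppose that $\lambda(-g^{-1}A_g)$ lies in $G$ everywhere and
in $\Go$ at one point. Then \eqref{eq} has a smooth solution. It is unique if
\eqref{add} holds.
\end{theorem}

\subsubsection{The Loewner--Nirenberg problem}

Let $M$ be the interior of a compact manifold $\bar M$ with smooth nonempty
boundary, let $g$ and $\psi$ be smooth on $\bar M$, and put
$d=\dist_g(\cdot,\partial M)$.

\begin{theorem}[{\cite[Theorems 1.13 and 1.17]{Y}}]\label{thm-LN}
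Suppose that either
\[
\text{\rm(i)}\ \ \lambda(-g^{-1}A_g)\in G\text{ on }\bar M,\qquad\text{or}\qquad
\text{\rm(ii)}\ \ (1,\dots,1,-1)\in G .
\]
Then \eqref{eq} has a smooth complete solution $u$ on $M$ such that $u\le w$ for
every complete solution $w$. Every complete solution satisfies
\begin{equation}\label{asymp}
\lim_{x\to x_*}\big(w(x)+\log d(x)\big)=\frac12\log\frac1{2c_{\psi(x_*)}},
\qquad x_*\in\partial M .
\end{equation}
If \eqref{add} holds, there is only one complete solution.
\end{theorem}

\begin{remark}
The minimality statement in \cite{Y} does not mention completeness of $w$. Such
a restriction is needed, since the functions $u_\ep$ of Section~\ref{sec-LN} are
bounded solutions. In \cite{Y}, the asymptotics and uniqueness are stated under
(ii) with $\psi$ constant on $\partial M$. Neither is required here. For
homogeneous $f$ and constant $\psi$, the asymptotics without (ii) appear in
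\cite{DN2}.
\end{remark}

\subsubsection{Noncompact manifolds}

\begin{theorem}[{\cite[Theorem 1.19]{Y}}]\label{thm-open}
Let $M$ be noncompact and assume \eqref{add}. Suppose that $g_{\ul u}$ is a
complete $C^2$ metric such that $\ul\lambda=\lambda(-g_{\ul u}^{-1}A_{g_{\ul u}})$
lies in $\bar\Gamma$ everywhere, while $\ul\lambda\in\Gamma$ and
$f(\ul\lambda)\ge\psi$ outside a compact set. Then \eqref{eq} has a smooth
complete solution that lies above every solution, and is therefore the unique
maximal one.
\end{theorem}

\subsubsection{Modified Schouten tensors}

Let $A_g^{\tau,\alpha}=\frac\alpha{n-2}\big(Ric_g-\frac{\tau R_g}{2(n-1)}g\big)$.

\begin{corollary}[{\cite[Theorems 1.9, 1.11, 1.15 and 1.18]{Y}}]\label{cor-mod}
In place of \eqref{type2}, assume that $\alpha=-1$ and $\tau<1$, or that
$\alpha=1$ and $\tau>1+(n-2)/\varrho$. Then Theorems~\ref{thm-closed},
\ref{thm-LN} and~\ref{thm-open} hold with $A^{\tau,\alpha}$ in place of $-A$. The
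vector in {\rm(ii)} becomes
$(\frac{\tau-2}{\tau-1},\dots,\frac{\tau-2}{\tau-1},\frac\tau{\tau-1})$, and the
limit in \eqref{asymp} becomes
$\frac12\log\frac{\alpha(n\tau+2-2n)}{2(n-2)c_{\psi(x_*)}}$.
\end{corollary}

\subsection{The method}

The existence proofs in \cite{Y} use Bernstein estimates for first and second
derivatives, boundary estimates for both, degree theory, and the theorems of
\cite{LN,AM}. The proofs in \cite{DN1,DN2}, and the recent treatment of Hessian
equations in \cite{Y1}, also go through a Dirichlet problem with boundary
estimates. Two observations replace these steps.

The first is that, with $\beta=\varrho/2-1$, the function $e^{\beta u}$ (or $u$
itself if $\beta=0$) satisfies a \emph{linear} uniformly elliptic equation with
bounded coefficients. This gives a H\"older estimate, and one rescaling improves
it to a $C^2$ estimate. The second is that the boundary can be removed. We pass
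to the double of $\bar M$ and add a source term that vanishes on $\bar M$. The
only equations we ever solve directly are then on closed manifolds.

The analytic input consists of the Krylov--Safonov and Evans--Krylov theorems,
stated in Section~\ref{sec-est}, and linear Schauder theory.

Several ingredients are borrowed. The first half of Section~\ref{sec-cone}, the
comparison lemma, the use of Morse functions, the change of variables for
$A^{\tau,\alpha}$ and the exhaustion in Section~\ref{sec-open} follow \cite{Y}.
The second half of Section~\ref{sec-cone} is the usual computation of a recession
cone \cite[\S8]{R}. The operator $H$ below is the canonical operator of
Harvey--Lawson; see \cite[\S11]{CHLP}. The number $\varrho-1$ is the exponent
$\mu_\Gamma^+$ of Li--Nguyen \cite{LiN}. Blow-up proofs of local estimates for
conformal equations are due to Li \cite{Li}; see also \cite{CLL}. Monotone
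iteration is classical \cite{S}. Barriers on tangent balls go back to \cite{LN}
and are used in \cite{GLN}, and \cite{DN1} uses barriers centred outside the
manifold.

Sections~\ref{sec-cone} and~\ref{sec-H} concern the operator.
Section~\ref{sec-adm} constructs admissible metrics, and Section~\ref{sec-est}
contains the estimates. Theorem~\ref{thm-closed} is proved in
Section~\ref{sec-closed}, Theorem~\ref{thm-LN} in Sections~\ref{sec-LN}
and~\ref{sec-asymp}, and Theorem~\ref{thm-open} in Section~\ref{sec-open}.

\section{The maximal test cone}\label{sec-cone}

\begin{proof}[Proof of Theorem~\ref{thm-cone}]
For $\lambda\in\Gamma$ and $\mu\in\Gamma^f_{\mathcal G}$, concavity gives
$f(t\mu)\le f(\lambda)+Df(\lambda)\cdot(t\mu-\lambda)$. Dividing by $t$ and
letting $t\to+\infty$, we get $Df(\lambda)\cdot\mu\ge0$. So
$G\subseteq\mathcal C_\Gamma\subseteq\mathcal C_{\mathcal S}$. In particular
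$f_i\ge0$, and $f(t\one)\to\sup_\Gamma f$ as $t\to+\infty$.

Conversely, let $\mu\in\mathcal C_{\mathcal S}$ and $f(\xi)>\sigma$. The ray
$\xi+t\mu$, $t\ge0$, stays in $\{f>\sigma\}$. Otherwise, since
$\sigma>\sup_{\partial\Gamma}f$, its first exit point $\lambda=\xi+t\mu$ would
lie in $\Gamma$ and satisfy $f(\lambda)=\sigma$, giving
\[
\sigma<f(\xi)\le f(\lambda)-t\,Df(\lambda)\cdot\mu\le\sigma .
\]
Fix $\ep>0$ and take $\xi=t\ep\one$ with $t$ large. We find that
$t(\mu+\ep\one)\in\Gamma$ and $f(t(\mu+\ep\one))>\sigma$ for all large $t$. Hence
$\mu+\ep\one\in\Gamma^f_{\mathcal G}$, and $\mu\in G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-pue}]
The vector $\mu$ in (2) lies in $\Go$ exactly when $\mu-\theta\one\in G$ for some
$\theta>0$. By Theorem~\ref{thm-cone} and symmetry, this says that the sum of the
$n-m+1$ smallest $f_i$ is at least $\theta\sum_jf_j$ on $\mathcal S$. That sum is
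between one and $n$ times the $m$-th largest $f_i$.
\end{proof}

\begin{proof}[Reduction of Corollary~\ref{cor-mod} to the three theorems]
We have $\lambda(g^{-1}A_g^{\tau,\alpha})=T\lambda(-g^{-1}A_g)$, where
\[
T\lambda=\alpha\Big(\frac{\tau-1}{n-2}\Big(\sum_j\lambda_j\Big)\one-\lambda\Big).
\]
The assumption on $(\tau,\alpha)$ gives $Te_n\in\Go$. By symmetry
$T\Gamma_n\subseteq\Go$. In particular $T\one=k\one$ with
$k=\alpha(n\tau+2-2n)/(n-2)>0$, and $T$ is invertible. So $f\circ T$ satisfies
\eqref{basic} and \eqref{type2} on $T^{-1}\Gamma$, with $T^{-1}G$ in place of
$G$. It has the same interval $\cI$, and it inherits \eqref{K0} and, when
assumed, \eqref{add}. Finally, $c_s$ becomes $c_s/k$, and
$T(1,\dots,1,-1)=\alpha(\tau-2,\dots,\tau-2,\tau)$ with $\alpha(\tau-1)>0$.
\end{proof}

\section{Normalization of the operator}\label{sec-H}

From now on \eqref{type2} and \eqref{K0} are in force. For a symmetric matrix $X$
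we write $X\in\Gamma$ if $\lambda(X)\in\Gamma$, and likewise for $G$. Put
$F(X)=f(\lambda(X))$ and $X\cdot Y=\tr(XY)$. It is standard \cite{CNS,D} that
$\Gamma$ and $G$ are then convex cones of matrices, that $F$ is smooth and
concave, and that $DF(X)=\operatorname{diag}(f_i)$ in an eigenbasis of $X$. The
diagonal of a symmetric matrix is a convex combination of permutations of its
eigenvalues. So Theorem~\ref{thm-cone} gives
\begin{equation}\label{pos}
DF(X)\cdot Y\ge0\qquad(X\in\Gamma,\ Y\in G).
\end{equation}

For any symmetric $X$ and any $s\in\cI$, define $H(X,s)$ by
\[
X-H(X,s)I\in\Gamma,\qquad F\big(X-H(X,s)I\big)=s .
\]
The function $t\mapsto F(X-tI)$ is nonincreasing and takes every value in $\cI$.
Its derivative at such a value is negative, because $DF\ge0$ and $DF$ vanishes
only at a maximum of $F$. Thus $H$ is well defined and smooth. It is concave in
$X$, since $H(X,s)\ge t$ is the convex condition $F(X-tI)\ge s$. With $Y=X-HI$,
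\begin{equation}\label{DH}
a:=D_XH=\frac{DF(Y)}{\tr DF(Y)},\qquad \partial_sH=-\frac1{\tr DF(Y)} .
\end{equation}
We have $H(X+tI,s)=H(X,s)+t$ and $H(0,s)=-c_s$. By \eqref{pos}, adding an element
of $G$ to $X$ does not decrease $H$. Hence adding an element of $\Go$ strictly
increases it.

\begin{lemma}\label{lem-H}
For each compact interval $J\subset\cI$ there are $\theta,R,C>0$ such that, for
all $s\in J$:
\begin{enumerate}
\item $\theta I\le a\le I$, $\ |H-a\cdot X|\le R$ and $|\partial_sH|\le C$ for
all $X$;
\item $H(X,s)>0$ for $X\in RI+G$;
\item $|H(X,s)|\le R$ for $X\in\partial G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(\mu)\ge\sigma$. Whenever $f(\lambda)=\sigma$, concavity and \eqref{K0}
give $Df(\lambda)\cdot\mu\ge Df(\lambda)\cdot\lambda\ge-K_0\sum f_i(\lambda)$. So
$\mu+K_0\one\in G$ by Theorem~\ref{thm-cone}. If we only know
$f(\mu)\ge\min J$, we apply this to $t\mu+(1-t)b\one$, where $f(b\one)>\sigma$
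and $t>0$ is small and independent of $\mu$. We obtain $R$ such that
\[
Y+RI\in G\ \text{ whenever }F(Y)\in J,\qquad F(RI)>\max J .
\]

Take $Y=X-HI$. By \eqref{pos}, $a\cdot Y\ge-R$. By concavity,
\[
0<F(RI)-\max J\le DF(Y)\cdot(RI-Y)=(R-a\cdot Y)\tr DF(Y).
\]
So $|a\cdot Y|\le R$, and $\tr DF(Y)$ has a positive lower bound. Since
$a\cdot Y=a\cdot X-H$, statement (1) follows from \eqref{DH} and
Corollary~\ref{cor-pue}. Statement (2) holds because $H(RI,s)=R-c_s>0$. If
$X\in\partial G$, then $H\ge-c_s>-R$, while $X-(H-R)I\in G$ forces $H\le R$.
\end{proof}

In what follows, $J$ contains the values of $\psi$ on the compact set under
consideration, and tensors are written in $g$-orthonormal frames. Put
$Q(\xi)=\frac12|\xi|^2I-\xi\otimes\xi$. The conformal transformation law reads
\[
S[u]:=-g_u^{-1}A_{g_u}=e^{-2u}W[u],\qquad W[u]=\nabla^2u+Q(du)-A_g .
\]
Set
\[
\Phi(X,z,s)=e^{2z}H(e^{-2z}X,s),\qquad
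\cF[u]=\Phi(W[u],u,\psi)=e^{2u}H(S[u],\psi).
\]
The operator $\cF$ is defined for every $u\in C^2$, and \eqref{eq} is equivalent
to $\cF[u]=0$. The function $\Phi$ is concave in $X$, and by Lemma~\ref{lem-H}
\begin{equation}\label{Phi}
\theta I\le D_X\Phi\le I,\qquad|\partial_z\Phi|\le2Re^{2z},\qquad
|\partial_s\Phi|+|\Phi(0,z,s)|\le Ce^{2z}.
\end{equation}

\begin{lemma}[Comparison]\label{lem-comp}
Suppose that at a point $x$ we have $\cF[u]\ge0\ge\cF[w]$, and that $S[u]$ or
$S[w]$ lies in $\Go$. Then $u-w$ has no positive local maximum at $x$.
\end{lemma}

\begin{proof}
At a local maximum $m>0$ we have $W[u]\le W[w]$, that is, $e^{2m}S[u]\le S[w]$.
So $S[w]-S[u]$ dominates both $(e^{2m}-1)S[u]$ and $(1-e^{-2m})S[w]$, and
therefore lies in $\Go$. Hence $H(S[w],\psi)>H(S[u],\psi)$, a contradiction.
\end{proof}

We shall also use the following consequence of $S[u-C]=e^{2C}S[u]$:
\begin{equation}\label{scale}
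\begin{gathered}
\text{if }S[u]\text{ takes values in a compact subset of }\Go,\text{ then}\\
S[u-C]\in RI+G,\text{ and hence }\cF[u-C]>0,\text{ for all large }C.
\end{gathered}
\end{equation}

\section{Construction of admissible metrics}\label{sec-adm}

\begin{lemma}\label{lem-adm}
Let $(N,g)$ be connected and without boundary, let $K\subsetneq N$ be compact,
and let $u\in C^2(N)$.
\begin{enumerate}
\item If $W[u]\in G$ on $K$, there is $\varphi\in C_c^\infty(N)$ such that
$W[u+t\varphi]\in\Go$ on $K$ for all small $t>0$.
\item If $(1,\dots,1,-1)\in G$, there is $\varphi\in C_c^\infty(N)$ such that
$W[\varphi]\in\Go$ on $K$.
\item If $W[u]\in G$ on $N$ and $W[u]\in\Go$ outside $K$, there is
$\varphi\in C_c^\infty(N)$ such that $W[u+\varphi]\in\Go$ on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a connected, relatively compact open set $\Omega\supsetneq K$. A Morse
function on $N$ has finitely many critical points in $\Omega$. By the homogeneity
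lemma \cite[\S4]{M}, a diffeomorphism supported in $\Omega$ moves them into
$\Omega\setminus K$. This gives a smooth function $p$ with $dp\ne0$ on $K$. Take
$\varphi\in C_c^\infty(N)$ equal to $e^{kp}$ near $K$. On $K$,
\[
W[u+t\varphi]=W[u]+tk\varphi\,(k\,dp\otimes dp+B)+t^2Q(d\varphi),
\]
where $B$ is continuous and independent of $k$ and $t$. By \eqref{type2} we can
fix $k$ so that the bracket lies in $\Go$. Taking $t$ small gives (1). In case
(2) we have $Q(d\varphi)\in G$, and we take $u=0$ and $t$ large.

For (3), apply (1) to a compact neighbourhood $K'\ne N$ of $K$. On the rest of
the support of $\varphi$, the tensor $W[u]$ stays in a compact subset of $\Go$.
So $W[u+t\varphi]\in\Go$ there too when $t$ is small.
\end{proof}

\section{Interior estimates}\label{sec-est}

We use two classical theorems on the unit ball $B_1\subset\R^n$.

\medskip\noindent
\textbf{Krylov--Safonov} \cite[Corollaries 9.24 and 9.25]{GT}.
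\emph{Let $V\in C^2(B_1)$ be a positive solution of
$a^{ij}D_{ij}V+b^iD_iV+qV=0$, where $C_0^{-1}I\le(a^{ij})\le C_0I$ and
$|b|,|q|\le C_0$. Then
\[
\sup_{B_{3/4}}V\le C\inf_{B_{3/4}}V,\qquad
\|V\|_{C^\gamma(B_{3/4})}\le C\sup_{B_1}V,
\]
with $C$ and $\gamma>0$ depending only on $n$ and $C_0$.}

\medskip\noindent
\textbf{Evans--Krylov, in Caffarelli's form} \cite[Theorems 6.6 and 8.1]{CC}.
\emph{Let $E(X,x)$ be concave in $X$, with $C_0^{-1}I\le D_XE\le C_0I$,
$|E(0,x)|\le C_0$ and
\[
|E(X,x)-E(X,x')|\le C_0(1+|X|)\,|x-x'|^\nu
\]
for some $\nu\in(0,1)$. If $u\in C^2(B_1)$, $|u|\le C_0$ and $E(D^2u,x)=0$, then
$\|u\|_{C^{2,\nu'}(B_{1/2})}\le C$, with $C$ and $\nu'>0$ depending only on $n$,
$C_0$ and $\nu$.}

\medskip
Neither theorem applies to $\cF$ as it stands, because of the quadratic term
$Q(du)$. The next lemma removes that term. Let $\beta=\varrho/2-1$.

\begin{lemma}\label{lem-lin}
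Let $u\in C^2$ satisfy $u\le L$ and $\cF[u]=\phi$. Put $V=e^{\beta u}$ if
$\beta\ne0$, and $V=L+1-u$ if $\beta=0$. Then
\[
\bar a\cdot\nabla^2V+qV=0,\qquad\theta I\le\bar a\le I,\qquad
|q|\le C\big(e^{2L}+|A_g|+|\phi|\big).
\]
\end{lemma}

\begin{proof}
The tensor $Z=Q(du)-\beta\,du\otimes du$ has eigenvalues
$\frac12|du|^2(1,\dots,1,1-\varrho)$. So $Z\in\partial G$, and
$|\Phi(Z,u,\psi)|\le Re^{2L}$ by Lemma~\ref{lem-H}(3). Let $\bar a$ be the
average of $D_X\Phi(\cdot,u,\psi)$ over the segment from $Z$ to $W[u]$. Then
\[
\phi-\Phi(Z,u,\psi)=\bar a\cdot\big(\nabla^2u+\beta\,du\otimes du-A_g\big).
\]
If $\beta\ne0$, then $\nabla^2V=\beta V(\nabla^2u+\beta\,du\otimes du)$. If
$\beta=0$, then $\nabla^2V=-\nabla^2u$ and $V\ge1$. In both cases
$q=-\bar a\cdot\nabla^2V/V$ obeys the stated bound.
\end{proof}

\begin{proposition}\label{prop-est}
Let $g$ and $\psi$ be smooth on $\bar B_1$. Let $u\in C^\infty(B_1)$ satisfy
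$\cF[u]=\phi$ and $|u|+|\phi|\le L$.
\begin{enumerate}
\item We have $\|u\|_{C^\gamma(B_{3/4})}\le C$.
\item If also $\|\phi\|_{C^\nu(B_1)}\le L$ for some $\nu\in(0,1)$, then
$\|u\|_{C^{2,\nu'}(B_{1/4})}\le C$.
\end{enumerate}
The constants $C,\gamma,\nu'>0$ depend only on $f,g,\psi,L$ and, in {\rm(2)}, on
$\nu$.
\end{proposition}

\begin{proof}
Statement (1) follows from Lemma~\ref{lem-lin} and the Krylov--Safonov theorem.

For (2), take a ball $B_r(x)\subset B_1$ and rescale by
$\hat u(\xi)=u(x+r\xi)+\log r$. Then $\hat u\le L$, and $\hat u$ solves the same
equation on $B_1$ with the data $g_{ij}(x+r\xi)$, $\psi(x+r\xi)$ and
$r^2\phi(x+r\xi)$. These data are bounded independently of $x$ and $r$. We claim
that
\begin{equation}\label{EK}
\sup_{B_1}\big(|D\hat u|+|D^2\hat u|\big)\le C_1\quad\Longrightarrow\quad
\|\hat u-\hat u(0)\|_{C^{2,\nu'}(B_{1/2})}\le C(C_1).
\end{equation}
Indeed, $\hat u$ and $D\hat u$ are then Lipschitz. Regarding them as known
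functions of $\xi$, we can write the equation as $E(D^2\hat u,\xi)=0$. By
\eqref{Phi}, $E$ satisfies the hypotheses of the Evans--Krylov theorem, with
constants that need only the upper bound on $\hat u$.

Put $p=|Du|+|D^2u|^{1/2}$. Let $m$ be the maximum of $(\frac34-|x|)\,p(x)$ on
$\bar B_{3/4}$, attained at $x$. Suppose that $m\ge2$, and take
$r=1/p(x)=(\frac34-|x|)/m$. Then $B_r(x)\subset B_{3/4}$, and $p\le2p(x)$ on
$B_r(x)$. Thus $|D\hat u|+|D^2\hat u|^{1/2}$ is at most $2$ on $B_1$ and equals
$1$ at the origin. By \eqref{EK}, $\hat u-\hat u(0)$ is bounded in
$C^{2,\nu'}(B_{1/2})$. By (1), its supremum norm is at most
$Cr^\gamma\le Cm^{-\gamma}$. Interpolation gives, for every $\ep>0$,
\[
\|\hat u-\hat u(0)\|_{C^2(B_{1/2})}\le\ep+C_\ep m^{-\gamma}.
\]
The left side is at least $1/2$, so $m\le C$. Hence $Du$ and $D^2u$ are bounded
on $B_{1/2}$, and \eqref{EK} with $x=0$ and $r=1/2$ proves (2).
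\end{proof}

By Schauder theory, $C^{2,\nu'}$ solutions of our equations with smooth data are
smooth \cite[Lemma 17.16]{GT}. In particular, a locally bounded sequence of
smooth solutions of $\cF[u]=0$ has a subsequence converging in
$C^2_{\rm loc}$ to a smooth solution.

\section{Existence on closed manifolds}\label{sec-closed}

\begin{proposition}\label{prop-iter}
Let $(N,g)$ be closed, and let $\ul u,\eta\in C^\infty(N)$ satisfy
$\cF[\ul u]+\eta\ge0$. Then the equation $\cF[u]+\eta=0$ has a smooth solution
$u\ge\ul u$ with the following property. If $w\ge\ul u$ is a $C^2$ solution of
the same equation on an open set $\Omega\subset N$, and $w\to+\infty$ at
$\partial\Omega$, then $u\le w$ on $\Omega$.
\end{proposition}

\begin{proof}
Put $\Lambda=R+1$ and $P[u]=\cF[u]+\eta-\Lambda e^{2u}$. By \eqref{Phi}, the
function $\Phi-\Lambda e^{2z}$ has negative $z$-derivative. This has two
consequences. If $P[u]\ge P[w]$, then $u-w$ has no positive local maximum. And
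the linearization of $P$ is invertible on $N$.

Since $H(0,\psi)<0$, we have $\cF[b]\to-\infty$ uniformly as the constant $b$
tends to $+\infty$. Fix $b\ge\ul u$ with $\cF[b]+\eta\le0$.

Starting from $u_0=\ul u$, we construct smooth functions
$u_0\le u_1\le\dots\le b$ such that $\cF[u_j]+\eta\ge0$ and
\begin{equation}\label{iter}
P[u_{j+1}]=-\Lambda e^{2u_j}.
\end{equation}
Given $u_j$, consider
\[
P[u]=(1-t)P[u_j]-t\Lambda e^{2u_j},\qquad0\le t\le1 .
\]
At $t=0$ it is solved by $u_j$. Since
$P[b]\le-\Lambda e^{2b}\le-\Lambda e^{2u_j}\le P[u_j]$, every solution satisfies
$u_j\le u\le b$. So $\cF[u]$ is bounded. By Proposition~\ref{prop-est}(1), $u$
and hence $\cF[u]$ are bounded in a H\"older space. By
Proposition~\ref{prop-est}(2), $u$ is bounded in $C^{2,\nu'}$. The set of $t$ for
which there is a solution is therefore closed, and it is open by the implicit
function theorem. Let $u_{j+1}$ be the solution at $t=1$. Then
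\[
\cF[u_{j+1}]+\eta=\Lambda\big(e^{2u_{j+1}}-e^{2u_j}\big)\ge0 ,
\]
which completes the induction.

The right side of the last identity is bounded independently of $j$. The same
two applications of Proposition~\ref{prop-est} now bound the whole sequence in
$C^{2,\nu'}$. Its monotone limit $u$ solves $\cF[u]+\eta=0$.

Finally, let $w$ be as in the statement. If $u_j\le w$, then
$P[w]=-\Lambda e^{2w}\le P[u_{j+1}]$ by \eqref{iter}, so $u_{j+1}\le w$. Hence
$u\le w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-closed}]
Lemma~\ref{lem-adm}(3) gives a smooth $\varphi$ with $S[\varphi]\in\Go$ on $M$.
By \eqref{scale}, $\cF[\varphi-C]>0$ for large $C$. Apply
Proposition~\ref{prop-iter} with $\eta=0$. Under \eqref{add} every solution has
$S[u]\in\Gamma=\Go$, so Lemma~\ref{lem-comp} gives uniqueness.
\end{proof}

\section{Existence on manifolds with boundary}\label{sec-LN}

In this section and the next we work in the setting of Theorem~\ref{thm-LN}. Let
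$N$ be the double of $\bar M$. Extend $g$ and $\psi$ smoothly to $N$, keeping the
values of $\psi$ in $\cI$. All barriers come from the formula
\begin{equation}\label{Sv}
S[-\log v]=\tfrac12|\nabla v|^2I-v\nabla^2v-v^2A_g .
\end{equation}

\subsection{An upper bound}

For $y\in N$, write $d_y=\dist(y,\cdot)$ and set
\[
h_{y,r}=-\log\Big(\kappa\,\frac{|r^2-d_y^2|}{2r}\Big),\qquad\kappa,r>0 .
\]
Near $y$ we have $\nabla^2(d_y^2/2)=I+O(d_y^2)$. So for any fixed $\ell\ge1$ and
small $r$, formula \eqref{Sv} gives
\begin{equation}\label{ball}
S[h_{y,r}]=\kappa^2\big(\tfrac12I+O(r^2)\big)\quad\text{on }
B_{\ell r}(y)\setminus\partial B_r(y),
\end{equation}
uniformly in $y$. In particular $S[h_{y,r}]\in\Go$, and
$H(S[h_{y,r}],\psi)=\frac12\kappa^2-c_\psi+O(r^2)$.

Fix $\kappa$ with $\kappa^2<2\min c_\psi$. Then $\cF[h_{y,r}]<0$ on $B_r(y)$ for
all $r\le r_0$, say. If $\bar B_r(y)\subset M$, Lemma~\ref{lem-comp} shows that
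every solution $w$ on $M$ satisfies $w\le h_{y,r}$ on $B_r(y)$. Evaluating at $y$
with $r=\min\{r_0,d(y)/2\}$, we obtain
\begin{equation}\label{upper}
w\le-\log d+C\quad\text{on }M,
\end{equation}
with $C$ independent of $w$.

\subsection{Subsolutions}

\begin{lemma}\label{lem-sub}
There are functions $\ul u_\ep$, $0\le\ep\le1$, with $S[\ul u_\ep]\in RI+G$ on
$M$, such that:
\begin{enumerate}
\item $\ul u_\ep\in C^\infty(\bar M)$ for $\ep>0$, and $\ul u_\ep\uparrow\ul u_0$
as $\ep\downarrow0$;
\item $e^{-\ul u_0}$ is a smooth defining function of $\partial M$, so that
$\ul u_0+\log d$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement is unaffected by a conformal change of $g$. By
Lemma~\ref{lem-adm}(1) or (2), with $K=\bar M$, we may therefore assume that
$-A_g\in\Go$ on $\bar M$. Let $\rho$ be a smooth defining function of
$\partial M$, positive in $M$, and put $v=1+\ep-e^{-k\rho}$. By \eqref{Sv},
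\[
S[-\log v]=\tfrac12|\nabla v|^2I+kve^{-k\rho}\big(k\,d\rho\otimes d\rho
-\nabla^2\rho\big)-v^2A_g .
\]
The right side is continuous for $(x,\ep)\in\bar M\times[0,1]$.

Fix a closed collar of $\partial M$ on which $d\rho\ne0$. For large $k$, all
three terms lie in $G$ on the collar, by \eqref{type2}. There the last term lies
in $\Go$ where $v>0$, and the first lies in $\Go$ where $v=0$. Off the collar,
the sum tends uniformly to $-(1+\ep)^2A_g\in\Go$ as $k\to\infty$. So for a fixed
large $k$ the sum stays in a compact subset of $\Go$. By \eqref{scale} we can
take $\ul u_\ep=-\log v-C$.
\end{proof}

\subsection{The minimal solution}

\begin{proposition}\label{prop-min}
There is a smooth solution $u\ge\ul u_0$ on $M$ such that $u\le w$ for every
solution $w$ that tends to $+\infty$ at $\partial M$.
\end{proposition}

\begin{proof}
For $\ep>0$, extend $\ul u_\ep$ smoothly to $N$. Since $\cF[\ul u_\ep]>0$ on a
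neighbourhood of $\bar M$, there is $\eta\in C^\infty(N)$, vanishing on $\bar M$,
with $\cF[\ul u_\ep]+\eta\ge0$ on $N$. Let $u_\ep\ge\ul u_\ep$ be given by
Proposition~\ref{prop-iter}. It solves \eqref{eq} on $M$.

If $w$ is a solution tending to $+\infty$ at $\partial M$, then $w\ge\ul u_\ep$
by Lemma~\ref{lem-comp}. Hence $w\ge u_\ep$ by Proposition~\ref{prop-iter}.

By \eqref{upper}, we have $\ul u_1\le u_\ep\le-\log d+C$. So along a sequence
$\ep\to0$ the functions $u_\ep$ converge on $M$ to a smooth solution $u$, and
$\ul u_0\le u\le w$.
\end{proof}

Since $u\ge-\log d-C$, this solution is complete.

\section{Boundary behavior and uniqueness}\label{sec-asymp}

We first check that Proposition~\ref{prop-min} covers all complete solutions.

\begin{proposition}\label{prop-large}
Every complete solution $w$ tends to $+\infty$ at $\partial M$.
\end{proposition}

\begin{proof}
In this proof the background metric is $g_0=e^{2\ul u_0}g$. Being conformally
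compact, it is complete and has bounded geometry. Fix $r>0$ so that $g_0$ has
uniformly controlled normal coordinates on all balls of radius $2r$. Put
$z=w-\ul u_0$, so that $g_w=e^{2z}g_0$. By \eqref{upper}, $z$ is bounded above.
Lemma~\ref{lem-lin} and the Harnack inequality give constants $c\in(0,1]$ and $C$
such that
\begin{equation}\label{harn}
z\le c\,z(x)+C\quad\text{on }\bar B_r(x),\qquad\text{whenever }z(x)\le0 .
\end{equation}

Suppose that $z(x)\le-1$. Minimize $z+\delta\dist(x,\cdot)^2$ over $\bar B_r(x)$,
where $\delta>0$ is small and independent of $x$. At an interior minimum we would
have $z\le-1$ and $\nabla^2z+Q(dz)\ge-\frac R2I$. As $-A_{g_0}\in RI+G$, this
would give
\[
S[w]=e^{-2z}\big(\nabla^2z+Q(dz)-A_{g_0}\big)\in RI+G,
\]
contrary to Lemma~\ref{lem-H}(2). So the minimum is attained at a point
$x'\in\partial B_r(x)$, and $z(x')\le z(x)-\delta r^2$.

Repeating this step, we get points $x_j$ with $\dist(x_j,x_{j+1})=r$ and
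$z(x_j)\le-j\delta r^2$. By \eqref{harn}, the $g_0$-geodesic from $x_j$ to
$x_{j+1}$ has $g_w$-length at most $Ce^{-cj\delta r^2}$. So $(x_j)$ is a Cauchy
sequence for $g_w$ and converges in $M$. This contradicts $z(x_j)\to-\infty$.
Therefore $w>\ul u_0-1$ on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-LN}]
Propositions~\ref{prop-min} and~\ref{prop-large} give existence and minimality.
They also show that a complete solution $w$ satisfies $w\ge\ul u_0$, so that
$e^{-w}\le C_1d$.

Fix $x_*\in\partial M$ and put $\kappa_*=(2c_{\psi(x_*)})^{1/2}$. Let $r$ be
small, and let $x\in M$ satisfy $\dist(x,x_*)<r$. On the geodesic through $x$
normal to $\partial M$, let $y_+\in M$ and $y_-\notin\bar M$ be the points at
distance $r$ from $\partial M$. Then $B_r(y_+)\subset M$,
$B_r(y_-)\cap\bar M=\emptyset$ and $d_{y_\pm}(x)=r\mp d(x)$. Below we compare at
radii $r'\in(r/2,r)$ and then let $r'\uparrow r$.

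Let $\kappa<\kappa_*$. If $r$ is small enough, \eqref{ball} gives
$\cF[h_{y_+,r'}]<0$ on $B_{r'}(y_+)$. So $w\le h_{y_+,r'}$ there by
Lemma~\ref{lem-comp}, and
\[
e^{-w(x)}\ge\kappa\,d(x)\Big(1-\frac{d(x)}{2r}\Big).
\]

Let $\kappa>\kappa_*$, and fix $\ell\ge2$ with $\kappa(\ell^2-1)/2\ge C_1\ell$.
If $r$ is small enough, $h_{y_-,r'}$ is bounded and satisfies
$\cF[h_{y_-,r'}]>0$ on $M\cap B_{\ell r}(y_-)$. On
$M\cap\partial B_{\ell r}(y_-)$ we have
\[
e^{-w}\le C_1\ell r\le\tfrac12\kappa(\ell^2-1)r\le e^{-h_{y_-,r'}},
\]
while $w\to+\infty$ at $\partial M$. So $h_{y_-,r'}\le w$ on
$M\cap B_{\ell r}(y_-)$ by Lemma~\ref{lem-comp}, and
\[
e^{-w(x)}\le\kappa\,d(x)\Big(1+\frac{d(x)}{2r}\Big).
\]
Letting $x\to x_*$ and then $\kappa\to\kappa_*$ proves \eqref{asymp}.

By \eqref{asymp}, the difference of two complete solutions tends to $0$ at
$\partial M$. Under \eqref{add} we have $\Go=\Gamma$, so this difference vanishes
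by Lemma~\ref{lem-comp}.
\end{proof}

\section{Existence on complete noncompact manifolds}\label{sec-open}

\begin{proof}[Proof of Theorem~\ref{thm-open}]
Here $\Go=\Gamma$. Lemma~\ref{lem-adm}(3) gives $\varphi\in C_c^\infty(M)$ with
$S[\ul u+\varphi]\in\Gamma$ on $M$. Put $\hat u=\ul u+\varphi-C$ with $C>0$
large. Outside a fixed compact set we have $S[\hat u]=e^{2C}S[\ul u]$ and
$H(S[\ul u],\psi)\ge0$, so $\cF[\hat u]\ge0$ there. On that compact set
$\cF[\hat u]>0$ by \eqref{scale}. The metric $g_{\hat u}$ is complete, because
$\hat u-\ul u$ is bounded.

Exhaust $M$ by smooth connected domains $M_1\Subset M_2\Subset\cdots$. A smooth
function that is $C^2$-close to $\hat u$ on $\bar M_k$ defines a conformal metric
satisfying (i) of Theorem~\ref{thm-LN}. So there is a smooth solution $u_k$ on
$M_k$ that tends to $+\infty$ at $\partial M_k$. By Lemma~\ref{lem-comp}, we have
$u_k\ge w$ on $M_k$ for every $w\in C^2(\bar M_k)$ with $\cF[w]\ge0$. Thus
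$\hat u\le u_{k+1}\le u_k$ on $M_k$, and $u_k$ lies above every solution defined
on $M$. By Proposition~\ref{prop-est}, the limit $u=\lim u_k$ is a smooth
solution. It lies above every solution, and it is complete because $u\ge\hat u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} P. Aviles and R. McOwen, \emph{Complete conformal metrics with
negative scalar curvature in compact Riemannian manifolds}, Duke Math. J.
\textbf{56} (1988), 395--398.

\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic
Equations}, AMS Colloquium Publications 43, 1995.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet
problem for nonlinear second order elliptic equations III}, Acta Math.
\textbf{155} (1985), 261--301.

\bibitem{CLL} B. Chu, Y.Y. Li and Z. Li, \emph{Liouville theorems for conformally
invariant fully nonlinear equations. I}, arXiv:2311.07542.

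\bibitem{CHLP} M. Cirant, F. R. Harvey, H. B. Lawson and K. Payne,
\emph{Comparison principles by monotonicity and duality for constant coefficient
nonlinear potential theory and PDEs}, arXiv:2009.01611.

\bibitem{D} C. Davis, \emph{All convex invariant functions of hermitian
matrices}, Arch. Math. \textbf{8} (1957), 276--278.

\bibitem{DN1} J. Duncan and L. Nguyen, \emph{The $\sigma_k$-Loewner--Nirenberg
problem on Riemannian manifolds for $k<\frac n2$}, arXiv:2310.01346.

\bibitem{DN2} J. Duncan and L. Nguyen, \emph{The $\sigma_k$-Loewner--Nirenberg
problem on Riemannian manifolds for $k=\frac n2$ and beyond}, arXiv:2507.16394.

\bibitem{DW} J. Duncan and Y. Wang, \emph{Fully nonlinear Yamabe-type problems on
non-compact manifolds}, arXiv:2401.07808.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GLN} M. Gonz\'alez, Y.Y. Li and L. Nguyen, \emph{Existence and
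uniqueness to a fully non-linear version of the Loewner--Nirenberg problem},
arXiv:1804.08851.

\bibitem{Guan} B. Guan, \emph{Complete conformal metrics of negative Ricci
curvature on compact manifolds with boundary}, Int. Math. Res. Not. (2008),
rnn105.

\bibitem{GSW} M. Gursky, J. Streets and M. Warren, \emph{Existence of complete
conformal metrics of negative Ricci curvature on manifolds with boundary},
arXiv:0907.4641.

\bibitem{GV} M. Gursky and J. Viaclovsky, \emph{Fully nonlinear equations on
Riemannian manifolds with negative curvature}, Indiana Univ. Math. J. \textbf{52}
(2003), 399--419.

\bibitem{Li} Y.Y. Li, \emph{Local gradient estimates of solutions to some
conformally invariant fully nonlinear equations}, Comm. Pure Appl. Math.
\textbf{62} (2009), 1293--1326.

\bibitem{LiN} Y.Y. Li and L. Nguyen, \emph{Harnack inequalities and B\^ocher-type
theorems for conformally invariant fully nonlinear degenerate elliptic
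equations}, arXiv:1206.6264.

\bibitem{LN} C. Loewner and L. Nirenberg, \emph{Partial differential equations
invariant under conformal or projective transformations}, Contributions to
Analysis, Academic Press, 1974, 245--272.

\bibitem{M} J. Milnor, \emph{Topology from the Differentiable Viewpoint},
Princeton University Press, 1997.

\bibitem{R} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University
Press, 1970.

\bibitem{S} D. Sattinger, \emph{Monotone methods in nonlinear elliptic and
parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{21} (1972),
979--1000.

\bibitem{Y0} R. Yuan, \emph{The partial uniform ellipticity and prescribed
problems on the conformal classes of complete metrics}, arXiv:2203.13212.

\bibitem{Y} R. Yuan, \emph{The structure of fully nonlinear equations and its
applications to prescribed problems on complete conformal metrics},
arXiv:2503.18757.

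\bibitem{Y1} R. Yuan, \emph{On a continuity method for Dirichlet problem of
Hessian equations}, arXiv:2606.12193.

\end{thebibliography}

\end{document}
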